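\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{MThm}[Def]{Main Theorem}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{inj.dim}

\title[Bass's question for local noetherian algebras]{Bass numbers and Bass's question for local noetherian algebras}
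\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Bass's question for noncommutative local rings that are finitely generated as modules over a noetherian center. We show that such a ring of depth at most two is Cohen--Macaulay if it has a nonzero finitely generated module of finite injective dimension. In contrast to the commutative case, we construct counterexamples of every depth $t\geq 3$ and every dimension $d>t$, over any field. We also determine all the sequences that occur as the Bass numbers of a module of finite length and finite injective dimension. As an application, we show that the intersection theorem, the syzygy theorem, and the total rank inequality fail for local noetherian algebras.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper, we study finite minimal injective resolutions over noncommutative local rings, and we decide how far they control the dimension of the ring.

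In the paper that introduced the invariants now called Bass numbers, Bass \cite{Bass} asked which commutative noetherian local rings have a nonzero finitely generated module of finite injective dimension. The question became one of the homological conjectures. It was answered in positive characteristic by Peskine and Szpiro, in equal characteristic by Hochster, and in general by Roberts.

\begin{Thm}[\cite{PS}, \cite{Hochster}, \cite{Roberts}]\label{Thm:comm}
Let $R$ be a commutative noetherian local ring. If $R$ has a nonzero finitely generated module of finite injective dimension, then $R$ is Cohen--Macaulay.
\end{Thm}

A \emph{noetherian algebra} is a ring $\Lambda$ that is finitely generated as a module over a central noetherian subring $R$. It is \emph{local} if its quotient by the Jacobson radical is a skew field. Its depth and dimension are those of the $R$-module $\Lambda$, and it is \emph{Cohen--Macaulay} if they agree.

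Much of the theory of Bass numbers is known to extend to these rings. Goto and Nishida \cite{GN1,GN2} developed it in terms of prime ideals. Kanda \cite{Kanda} defined the Bass numbers $\mu_{i}(\alpha,M)$ for atoms $\alpha$ of any locally noetherian Grothendieck category and expressed them as dimensions of extension groups. Noncommutative versions of Bass's formula for the injective dimension were proved by Wu and Zhang \cite{WZ}. Two cases of Theorem \ref{Thm:comm} are also known for a local noetherian algebra: the case where the module is simple, due to Vasconcelos \cite{Vasconcelos}, and the case where it is the ring itself, which is covered by the work of Stafford and Zhang \cite{SZ}. We are not aware of an earlier answer for arbitrary modules. The recent counterexamples to the finitistic dimension conjecture \cite{OpenAI} and to Gorenstein symmetry for noetherian rings \cite{Shaul} concern different statements.

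Without locality the question has trivial counterexamples, such as the triangular matrix ring built from $k[[x]]$, $k$, and the bimodule $k$. For local algebras we obtain the following answer.

\begin{MThm}[Theorem \ref{Thm:main}]\label{MThm:main}
For nonnegative integers $t$ and $d$, the following are equivalent.
\begin{enumerate}
\item There is a local noetherian algebra of depth $t$ and dimension $d$ that has a nonzero finitely generated module of finite injective dimension.
\item Either $d=t$, or $d>t\geq 3$.
\end{enumerate}
\end{MThm}

Thus Theorem \ref{Thm:comm} extends to local noetherian algebras of dimension at most three and fails in dimension four. In depth three there is no bound on the dimension at all. The examples exist over every field, and their Bass numbers can be prescribed. Below, $\alpha$ is the atom of the unique simple module.

\begin{Thm}[Theorem \ref{Thm:Bassnumbers}]\label{Thm:introBass}
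Let $t\geq 1$, $d$, and $\mu_{0},\ldots,\mu_{t}$ be integers, and put $r_{l}=\mu_{l}-\mu_{l-1}+\cdots+(-1)^{l}\mu_{0}$. The following are equivalent.
\begin{enumerate}
\item There are a local noetherian algebra of dimension $d$ and a module $M$ of finite length and injective dimension $t$ such that $\mu_{l}(\alpha,M)=\mu_{l}$ for $0\leq l\leq t$.
\item We have $r_{0},\ldots,r_{t-1}>0$ and $r_{t}=0$, and either $d=t$ or $d>t\geq 3$.
\end{enumerate}
\end{Thm}

Matlis duality turns this into a statement on free resolutions.

\begin{Cor}[Corollary \ref{Cor:free}]
For all $d\geq t\geq 3$, there are a local noetherian algebra $A$ of dimension $d$ and a nonzero $A$-module of finite length whose minimal free resolution has length $t$ and ranks $1,2,2,\ldots,2,1$.
\end{Cor}

Three theorems exclude this for commutative rings. The intersection theorem \cite{PS,Roberts} forces $d=t$. Over a ring containing a field, the syzygy theorem \cite{EG} says that a nonfree $l$-th syzygy of finite projective dimension has rank at least $l$. For a large class of rings, including those of odd prime characteristic, the sum of the ranks is at least $2^{d}$ by Walker's theorem \cite{Walker}.

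The construction starts from a nonlocal algebra of dimension $d$ with a short complex of projective modules. We make the algebra local by gluing its indecomposable projective modules together. Gluing them along the closed point would reduce the depth to one. Instead we glue along bimodules of depth $t$, which are produced in section \ref{sec:lifting}. In section \ref{sec:gluing}, each gluing becomes an elementary operation on Betti numbers, and a Euclidean algorithm leaves only one indecomposable projective module. Sections \ref{sec:higher} and \ref{sec:application} transfer the result to dimension $d$. The positive results are proved in section \ref{sec:Bass}.

Modules are right modules unless stated otherwise, and $J(\Lambda)$, or simply $J$, is the Jacobson radical. For commutative algebra and local cohomology, see \cite{BH}.

\section{Bass numbers over local noetherian algebras}
\label{sec:Bass}

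Throughout this section, $\Lambda$ is a local noetherian algebra over a central subring $R$. Then $R$ is local, and we write $\mfm$ for its maximal ideal. The depth and the dimension of $\Lambda$ do not depend on $R$, as one sees by comparing $R$ with the center of $\Lambda$.

Let $S$ be the simple $\Lambda$-module and $\alpha$ its atom. The Bass number $\mu_{l}(\alpha,M)$ is the multiplicity of the injective hull $E(S)$ in the $l$-th term of the minimal injective resolution of $M$. Since $\alpha$ is represented by a simple module, Kanda's formula \cite[Theorem 5.3]{Kanda} reads
\begin{equation*}
\mu_{l}(\alpha,M)=\dim_{\End_{\Lambda}(S)}\Ext^{l}_{\Lambda}(S,M).
\end{equation*}
For finitely generated $M$, these numbers are finite and are unchanged by $\mfm$-adic completion. The next two lemmas follow the commutative arguments of Bass \cite{Bass} and of Peskine and Szpiro \cite{PS}.

\begin{Lem}\label{Lem:Bassformula}
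Let $M$ be a nonzero finitely generated $\Lambda$-module of finite injective dimension. Then
\begin{equation*}
\id M=\max\{l\mid\mu_{l}(\alpha,M)\neq 0\}\leq\depth\Lambda.
\end{equation*}
\end{Lem}

\begin{proof}
Let $r\geq -1$ be the least integer such that $\Ext^{l}_{\Lambda}(S,M)=0$ for all $l>r$. We show by induction on $\dim X$ that $\Ext^{l}_{\Lambda}(X,M)=0$ for all $l>r$ and all finitely generated $X$. This is clear if $X$ has finite length. Hence we may assume that some $x\in\mfm$ is regular on $X$. The induction hypothesis for $X/Xx$ shows that $x$ acts surjectively on $\Ext^{l}_{\Lambda}(X,M)$, and Nakayama's lemma applies. Therefore $\id M=r\geq 0$.

Let $Y$ be the quotient of $\Lambda$ by a maximal $\Lambda$-regular sequence in $\mfm$. Then $Y$ contains $S$ and has projective dimension at most $\depth\Lambda$. The map $\Ext^{r}_{\Lambda}(Y,M)\to\Ext^{r}_{\Lambda}(S,M)\neq 0$ is surjective, so $r\leq\depth\Lambda$.
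\end{proof}

Denote by $(-)^{\vee}$ the Matlis dual over $R$. A complex of projective modules is \emph{minimal} if its differential vanishes modulo $J$.

\begin{Lem}\label{Lem:complex}
Assume that $R$ is complete, and let $M$ be a finitely generated $\Lambda$-module. Then there is a minimal complex $G$ of free left $\Lambda$-modules such that $G_{l}$ has rank $\mu_{l}(\alpha,M)$ and $H_{l}(G)\cong H^{l}_{\mfm}(M)^{\vee}$. In particular, $\dim H_{l}(G)\leq l$.
\end{Lem}

\begin{proof}
An element of $\mfm$ acts on an indecomposable injective $\Lambda$-module either bijectively or, by the Artin--Rees lemma, locally nilpotently. Hence such a module has no higher local cohomology, and its $\mfm$-torsion part is zero unless the module is $E(S)=\Lambda^{\vee}$. Apply $\Gamma_{\mfm}$ and then $(-)^{\vee}$ to the minimal injective resolution of $M$. The differentials of this resolution vanish on socles, so the resulting complex is minimal. The last assertion follows from local duality over a regular local ring surjecting onto $R$; see \cite[Theorem 3.5.8 and Corollary 3.5.11]{BH}.
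\end{proof}

\begin{Thm}\label{Thm:positive}
Let $\Lambda$ be a local noetherian algebra of depth at most two. If $\Lambda$ has a nonzero finitely generated module $M$ of finite injective dimension, then $\Lambda$ is Cohen--Macaulay.
\end{Thm}

\begin{proof}
Put $t=\depth\Lambda$ and $\mu_{l}=\mu_{l}(\alpha,M)$, and suppose that $\dim\Lambda>t$. By Lemma \ref{Lem:Bassformula}, $\mu_{l}=0$ for $l>t$, and some $\mu_{l}$ is nonzero. We use nothing else about $M$, so we may assume that $R$ is complete. Let $G$ be the complex in Lemma \ref{Lem:complex}.

Choose a prime ideal $\mfp$ of $R$ with $\dim R/\mfp=t+1$, and a regular local subring $D\subset R/\mfp$ over which $R/\mfp$ is finite. The right $\Lambda$-module $N=\Hom_{D}(\Lambda/\mfp\Lambda,D)$ is a reflexive $D$-module of positive rank. If $t\leq 1$, it is free over $D$. If $t=2$, it has depth at least two and is locally free on the punctured spectrum of $D$. In both cases, $H^{p}_{\mfm}(N)=0$ unless $p\in\{t,t+1\}$. Moreover, $H^{t}_{\mfm}(N)$ has finite length and is zero for $t\leq 1$.

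Put $X=N\otimes_{\Lambda}G$. If a localization of $G$ is exact in degrees at most $l$, then it is split exact there. Hence $\dim H_{l}(X)\leq l$. This has two consequences. First, $\sum_{l}(-1)^{l}\mu_{l}=0$, by counting ranks over $D$. Second, the hypercohomology $H^{q}_{\mfm}(X)$ vanishes for $q>0$.

Consider the spectral sequence
\begin{equation*}
E_{2}^{-l,p}=H_{l}\bigl(H^{p}_{\mfm}(N)\otimes_{\Lambda}G\bigr)\Longrightarrow H^{p-l}_{\mfm}(X),
\end{equation*}
which is concentrated in the range $0\leq l\leq t$ and $t\leq p\leq t+1$. Put $Y=H^{t}_{\mfm}(N)\otimes_{\Lambda}G$. We obtain $H^{q}_{\mfm}(X)=0$ for $q<0$, an isomorphism $H^{0}_{\mfm}(X)\cong H_{t}(Y)$, and an injection $H_{t-1}(Y)\to H^{1}_{\mfm}(X)=0$. If $t\leq 1$, then $Y=0$. If $t=2$, then $Y$ is a complex of modules of finite length with Euler characteristic zero and with $H_{1}(Y)=0$, so $Y$ is exact.

Thus $H^{q}_{\mfm}(X)=0$ for all $q$. It follows that the tensor product of $X$ with the Koszul complex on generators of $\mfm$ is exact, and so $X$ is exact by Nakayama's lemma. But $G$ is minimal and nonzero, so $X$ has nonzero homology at its lowest nonzero term. This is a contradiction.
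\end{proof}

\begin{Prop}\label{Prop:necessary}
Let $M$ be a $\Lambda$-module of finite length and injective dimension $t\geq 1$, and put $r_{l}=\sum_{j\leq l}(-1)^{l-j}\mu_{j}(\alpha,M)$. Then $\depth\Lambda=t$, $r_{t}=0$, and $r_{l}>0$ for $0\leq l<t$.
\end{Prop}

\begin{proof}
We may assume that $R$ is complete. The complex $G$ in Lemma \ref{Lem:complex} is a minimal free resolution of $M^{\vee}$ of length $t$. Since $M^{\vee}$ has depth zero, the depth lemma gives $\depth\Lambda\leq t$. Equality follows from Lemma \ref{Lem:Bassformula}.

Let $Z_{l}$ be the image of $G_{l+1}\to G_{l}$. For a prime ideal $\mfp\neq\mfm$ of $R$, the complex $G_{\mfp}$ is split exact, so
\begin{equation*}
\dim_{k(\mfp)}\bigl(Z_{l}\otimes_{R}k(\mfp)\bigr)=r_{l}\cdot\dim_{k(\mfp)}\bigl(\Lambda\otimes_{R}k(\mfp)\bigr).
\end{equation*}
Since $Z_{t}=0$, we get $r_{t}=0$. For $l<t$, the module $Z_{l}$ is nonzero and has positive depth. Taking an associated prime of $Z_{l}$ as $\mfp$ gives $r_{l}>0$.
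\end{proof}

\section{Lifting chain maps to bimodules of maximal depth}
\label{sec:lifting}

From now on, we fix a field $k$ and an integer $t\geq 1$. Put $R=k[[x_{1},\ldots,x_{t}]]$, with maximal ideal $\mfm$. For any power series ring over $k$, the superscript $[n]$ denotes the subring of power series in the $n$-th powers of the variables. Thus $R^{[n]}=k[[x_{1}^{n},\ldots,x_{t}^{n}]]$. The field $k$ acts centrally on all bimodules.

\begin{Def}
Let $\Lambda$ be an algebra that is finite over a power series ring over $k$.
\begin{enumerate}
\item $\Lambda$ is an \emph{$R$-order} if it is an $R$-algebra that is free of finite rank as an $R$-module. It is then also an $R^{[n]}$-order for every $n$.
\item $\Lambda$ is \emph{elementary} if $\Lambda/J\cong k^{I}$ for a finite set $I$, the set of \emph{vertices}. We then choose corresponding orthogonal idempotents $e_{i}$ and put $P_{i}=e_{i}\Lambda$.
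\item A \emph{$t$-complex} over $\Lambda$ is a complex $0\to F_{t}\to\cdots\to F_{0}\to 0$ of finitely generated projective $\Lambda$-modules whose homology has finite length.
\item Let $F$ be a $t$-complex over an elementary algebra. Its \emph{Betti polynomial} at $i\in I$ is $\beta_{i}(F)=\sum_{l}\beta_{i,l}s^{l}$, where $\beta_{i,l}$ is the multiplicity of $P_{i}$ in degree $l$ of the minimal complex homotopy equivalent to $F$.
\end{enumerate}
\end{Def}

\begin{rem}\label{rem:basic}\leavevmode
\begin{enumerate}
\item A $t$-complex over an elementary algebra is a direct sum of a minimal complex and of shifts of the complexes $P_{i}\xrightarrow{1}P_{i}$.
\item\label{item:finitelength} A $t$-complex $F$ becomes contractible after localization at any nonmaximal prime ideal of the base ring. Hence $F^{*}=\Hom_{\Lambda}(F,\Lambda)$ has homology of finite length, and so does $F\otimes_{\Lambda}X$ for every finitely generated left module $X$.
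\item\label{item:acyclic} If $\depth\Lambda\geq t$, then $H_{l}(F)=0$ for $l>0$. This is the acyclicity lemma \cite[Lemme 1.8]{PS}. For the same reason, $F^{*}$ then has homology only in its lowest degree $-t$.
\end{enumerate}
\end{rem}

We use the following standard consequence of the Artin--Rees lemma.

\begin{Lem}\label{Lem:truncation}
Let $F$ be a $t$-complex over an $R$-order. Then $F$ has an exact subcomplex $F'\subset F\mfm$ such that $F/F'$ has finite length.
\end{Lem}

\begin{proof}
Write $\delta$ for the differential and $Z_{l}$ for the cycles in degree $l$. Start with $F'_{t+1}=0$, and suppose that a submodule $F'_{l+1}\subset F_{l+1}\mfm$ of finite colength in $F_{l+1}$ has been chosen. Then $\delta F'_{l+1}$ has finite colength in $Z_{l}$. Hence $F_{l}\mfm^{n}\cap Z_{l}\subset\delta F'_{l+1}$ for some $n\geq 1$. Put $F'_{l}=\delta F'_{l+1}+F_{l}\mfm^{n}$. Then $F'_{l}\cap Z_{l}=\delta F'_{l+1}$.
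\end{proof}

The next theorem is the key to the construction. It is essential that the base ring is allowed to shrink.

\begin{Thm}\label{Thm:lifting}
Let $\Lambda$ be an $R$-order, $F$ a $t$-complex over $\Lambda$, and $Q$ a finite-dimensional $\Lambda$-bimodule with $\mfm Q=Q\mfm=0$. Let $\bar{\eta}\colon F\to F\otimes_{\Lambda}Q$ be a chain map. Then there exist
\begin{itemize}
\item an integer $n\geq 1$ and a $\Lambda$-bimodule $N$ that is central and free of finite rank over $R^{[n]}$,
\item a surjective bimodule map $\pi\colon N\to Q$, and
\item a chain map $\eta\colon F\to F\otimes_{\Lambda}N$ with $(1\otimes\pi)\eta=\bar{\eta}$.
\end{itemize}
\end{Thm}

\begin{proof}
By Lemma \ref{Lem:truncation}, there are exact subcomplexes $F'\subset F\mfm$ and $F''\subset\mfm F^{*}$ such that $X=F/F'$ and $Y=F^{*}/F''$ have finite length. Choose $n$ such that $x_{1}^{n},\ldots,x_{t}^{n}$ annihilate $X$ and $Y$. Put $R'=R^{[n]}$ and $\Lambda^{e}=\Lambda^{\op}\otimes_{R'}\Lambda$. The $\Lambda^{e}$-modules are the $R'$-central bimodules, and $\Lambda^{e}$ is free over $R'$.

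The complex $C=F^{*}\otimes_{R'}F$ consists of finitely generated projective $\Lambda^{e}$-modules and lies in degrees $-t,\ldots,t$. For every $\Lambda^{e}$-module $N$, adjunction gives a natural isomorphism of complexes
\begin{equation*}
\Hom_{\Lambda^{e}}(C,N)\cong\Hom_{\Lambda}(F,F\otimes_{\Lambda}N).
\end{equation*}
Thus $\bar{\eta}$ corresponds to a chain map $\theta\colon C\to Q$, with $Q$ placed in degree zero. Since $\mfm Q=Q\mfm=0$, this map factors as
\begin{equation*}
C\xrightarrow{\ p\ }Y\otimes_{R'}X=Y\otimes_{k}X\xrightarrow{\ \theta'\ }Q.
\end{equation*}

By Remark \ref{rem:basic} (\ref{item:acyclic}) and the K\"unneth formula over $k$, the complex $Y\otimes_{k}X$ has homology only in its lowest degree $-t$. Choose a surjective quasi-isomorphism $q\colon W\to Y\otimes_{k}X$, where $W$ is a complex of finitely generated projective $\Lambda^{e}$-modules in degrees at least $-t$. Then $p=qc$ for some chain map $c\colon C\to W$.

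Put $N=\Cok(W_{1}\to W_{0})$. The exact sequence
\begin{equation*}
0\to N\to W_{-1}\to\cdots\to W_{-t}\to H_{-t}(W)\to 0
\end{equation*}
shows that $N$ is a $t$-th syzygy over the regular local ring $R'$ of dimension $t$. Hence $N$ is free over $R'$. The chain map $\theta'q$ induces $\pi\colon N\to Q$. The composite of $c$ with the canonical map $W\to N$ lifts $\theta$, and so gives $\eta$. Finally, we make $\pi$ surjective by adding a free $\Lambda^{e}$-module to $N$.
\end{proof}

\section{Gluing projective modules}
\label{sec:gluing}

Throughout this section, a \emph{pair} $(\Lambda,F)$ consists of an elementary $R^{[n]}$-order $\Lambda$, for some $n$, and a $t$-complex $F$ over $\Lambda$.

\begin{Def}
A pair $(\Lambda',F')$ \emph{dominates} a pair $(\Lambda,F)$ if there is a $\Lambda'$-$\Lambda$-bimodule $T$ with the following properties: $T$ is central over $R^{[n]}$ for some $n$, it is finitely generated and projective over $\Lambda$, and $F'\otimes_{\Lambda'}T$ is homotopy equivalent to $F$.
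\end{Def}

Taking tensor products of bimodules shows that domination is transitive. Inequalities between polynomials are understood coefficientwise.

The following theorem replaces $P_{j}$ by a nonsplit extension of $P_{j}$ by $P_{i}$. The category used in its proof is a thickened form of the bimodule problems of representation theory; see \cite{CB}.

\begin{Thm}\label{Thm:gluing}
Let $(\Lambda,F)$ be a pair with Betti polynomials $\beta_{w}$ for $w\in I$, and let $i\neq j$ be vertices. Let $\rho=\sum_{l}\rho_{l}s^{l}\in\mathbb{Z}[s]$ satisfy
\begin{equation*}
0\leq\rho\leq\beta_{i},\qquad\rho\leq\beta_{j},\qquad\rho_{t}=\beta_{j,t}.
\end{equation*}
Then $(\Lambda,F)$ is dominated by a pair $(\Lambda',F')$ with the same vertex set such that
\begin{equation*}
\beta_{i}(F')=\beta_{i}-\rho+s(\beta_{j}-\rho),\qquad\beta_{w}(F')=\beta_{w}\quad(w\neq i).
\end{equation*}
\end{Thm}

\begin{proof}
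After renaming the base ring, we may assume that $\Lambda$ is an $R$-order. We may also assume that $F$ is minimal. For a projective module $X$, write $\bar{X}_{w}=(X/XJ)e_{w}$. Let $Q$ be the one-dimensional bimodule with $Q=e_{i}Qe_{j}$. For finitely generated projective modules $X$ and $Y$, we have
\begin{equation*}
\Hom_{\Lambda}(X,Y\otimes_{\Lambda}Q)=\Hom_{k}(\bar{X}_{j},\bar{Y}_{i}).
\end{equation*}

\emph{Step 1: a chain map.} Put $c_{l}=\beta_{j,l}-\rho_{l}$, so that $c_{t}=0$. Let $G$ be the $t$-complex obtained from $F$ by adding, for each $l<t$, the identity map of $P_{i}^{\oplus c_{l}}$ placed in degrees $l+1$ and $l$. Then
\begin{equation*}
\bar{G}_{l,j}=\bar{F}_{l,j},\qquad\bar{G}_{l,i}=\bar{F}_{l,i}\oplus k^{c_{l}}\oplus k^{c_{l-1}}.
\end{equation*}
The differential of $G/GJ$ maps the summand $k^{c_{l-1}}$ in degree $l$ isomorphically onto its copy in degree $l-1$, and it is zero on all other summands. Choose an injective linear map $\bar{\eta}_{l}\colon\bar{G}_{l,j}\to\bar{G}_{l,i}$ whose image is the sum of $k^{c_{l}}$ and a $\rho_{l}$-dimensional subspace of $\bar{F}_{l,i}$. These maps form a chain map $\bar{\eta}\colon G\to G\otimes_{\Lambda}Q$, since both composites with the differential are zero.

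Take $n$, $\pi\colon N\to Q$, and $\eta\colon G\to G\otimes_{\Lambda}N$ as in Theorem \ref{Thm:lifting}, and put $R'=R^{[n]}$. Choose a finitely generated free module $N'$ over $\Lambda^{\op}\otimes_{R'}\Lambda$ and a bimodule map $\partial\colon N'\to N$ with image $\Ker\pi$.

\emph{Step 2: a category.} We define an $R'$-linear additive category $\mcE$. An object is a finitely generated projective $\Lambda$-module $X$ together with a map $\eta_{X}\colon X\to X\otimes_{\Lambda}N$ such that the induced map $\bar{\eta}_{X}\colon\bar{X}_{j}\to\bar{X}_{i}$ is injective. A morphism $X\to Y$ is a pair $(a,h)$ of $\Lambda$-linear maps $a\colon X\to Y$ and $h\colon X\to Y\otimes_{\Lambda}N'$ such that
\begin{equation*}
\partial h=\eta_{Y}a-a\eta_{X}.
\end{equation*}
Here and below we omit tensor products with identity maps. The composition is $(a',h')(a,h)=(a'a,\,h'a+a'h)$.

We claim that the sequence
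\begin{equation}\label{eq:hom}
0\to\mcE(X,Y)\to\Hom_{\Lambda}(X,Y)\oplus\Hom_{\Lambda}(X,Y\otimes N')\to\Hom_{\Lambda}(X,Y\otimes N)\to 0
\end{equation}
is exact, where the last map sends $(a,h)$ to $\eta_{Y}a-a\eta_{X}-\partial h$. Only surjectivity needs proof. The cokernel of $h\mapsto\partial h$ is $\Hom_{k}(\bar{X}_{j},\bar{Y}_{i})$. Since $\bar{\eta}_{X}$ is injective, every element of this space has the form $\bar{\eta}_{Y}\bar{a}_{j}-\bar{a}_{i}\bar{\eta}_{X}$ with $\bar{a}_{j}=0$. Any such family $(\bar{a}_{w})_{w}$ lifts to a map $a$, which proves the claim. The last two terms of \eqref{eq:hom} are free over $R'$. Hence $\mcE(X,Y)$ is free of finite rank over $R'$.

Let $H$ be the quiver with vertex set $I$ and a single arrow $j\to i$. Sending $X$ to $((\bar{X}_{w})_{w},\bar{\eta}_{X})$ defines a functor from $\mcE$ to the category of finite-dimensional projective representations of $H$. This functor is dense, because $\pi$ is surjective. It is full, because a lift $a$ of a morphism of representations satisfies $\pi(\eta_{Y}a-a\eta_{X})=0$. It reflects isomorphisms, because $(a,h)$ has the inverse $(a^{-1},-a^{-1}ha^{-1})$ whenever $a$ is invertible.

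Let $T_{w}$ be an object that lifts the indecomposable projective representation at $w$. By the three properties just shown, every object of $\mcE$ is isomorphic to a direct sum of copies of the $T_{w}$. Put $T=\bigoplus_{w}T_{w}$ and $\Lambda'=\mcE(T,T)$. The functor induces a surjection from $\Lambda'$ onto the endomorphism ring of the sum of the indecomposable projective representations, and its kernel lies in $J(\Lambda')$. Thus $\Lambda'$ is an elementary $R'$-order with vertex set $I$.

\emph{Step 3: the new complex.} Let $\delta$ be the differential of $G$. Since $\eta$ is a chain map, the objects $(G_{l},\eta_{l})$ and the morphisms $(\delta,0)$ form a complex in $\mcE$. Put $F'=\mcE(T,G)$, which is a complex of projective $\Lambda'$-modules. Its homology has finite length by \eqref{eq:hom} and Remark \ref{rem:basic} (\ref{item:finitelength}). The underlying $\Lambda$-module of $T$ is a $\Lambda'$-$\Lambda$-bimodule, and evaluation gives $F'\otimes_{\Lambda'}T\cong G$. So $(\Lambda',F')$ dominates $(\Lambda,F)$.

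The complex $F'/F'J(\Lambda')$ is the top of the complex of representations associated with $G$. In degree $l$, it is $\bar{F}_{l,w}$ at each vertex $w\neq i$ and $\Cok\bar{\eta}_{l}$ at the vertex $i$. Its differential is zero, because the image of the differential of $G/GJ$ is contained in the image of $\bar{\eta}$. Finally, $\dim\Cok\bar{\eta}_{l}=\beta_{i,l}-\rho_{l}+c_{l-1}$.
\end{proof}

Call a polynomial $r=r_{0}+r_{1}s+\cdots+r_{t-1}s^{t-1}\in\mathbb{Z}[s]$ \emph{positive} if all of $r_{0},\ldots,r_{t-1}$ are positive.

\begin{Lem}\label{Lem:Euclid}
Let $(\Lambda,F)$ be a pair, and let $i\neq j$ be vertices with $\beta_{i}(F)=(1+s)p$ and $\beta_{j}(F)=(1+s)r$, where $r$ is positive. Let $q\in\mathbb{Z}[s]$ be a polynomial of degree less than $t$ with $q\geq 0$. Assume that
\begin{equation*}
p_{0}\geq r_{0}+q_{0},\qquad p_{t-1}\geq r_{t-1}.
\end{equation*}
Then $(\Lambda,F)$ is dominated by a pair with the same vertex set whose Betti polynomial at $i$ is $(1+s)q$ and whose other Betti polynomials are unchanged.
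\end{Lem}

\begin{proof}
Theorem \ref{Thm:gluing} provides two operations on $p$, which leave the other Betti polynomials unchanged.
\begin{enumerate}
\item[(a)] If $p_{t-1}\geq r_{t-1}$, we may take $\rho=r_{t-1}s^{t}$. This adds $r_{l-1}$ to $p_{l}$ for $1\leq l\leq t-1$ and does not change $p_{0}$.
\item[(b)] If $p\geq r$ and $0\leq\varepsilon\leq r$, we may take $\rho=sr+\varepsilon$. This replaces $p$ by $p-\varepsilon$.
\end{enumerate}
Repeat (a) until $p\geq r+q$. Then apply (b) with $\varepsilon=s^{l}$, for suitable $l$, until $p=r+q$. Finally, apply (b) with $\varepsilon=r$.
\end{proof}

\begin{Def}
A $t$-complex $F$ over an elementary algebra is \emph{balanced} if, for every vertex $i$, the polynomial $\beta_{i}(F)$ vanishes at $s=-1$ and its coefficients $\beta_{i,0}$ and $\beta_{i,t}$ are nonzero.
\end{Def}

\begin{Thm}\label{Thm:localorder}
Let $(\Lambda,F)$ be a pair with $F$ balanced, and let $r$ be a positive polynomial. Then, for some $c\geq 1$, the pair $(\Lambda,F^{\oplus c})$ is dominated by a pair $(B,L)$ such that $B/J(B)=k$ and $L$ is a minimal complex of free $B$-modules with Betti polynomial $(1+s)r$.
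\end{Thm}

\begin{proof}
Again we may assume that $\Lambda$ is an $R$-order. Put $c=\max\{r_{0},r_{t-1}\}$. Let $K$ be the Koszul complex of $x_{1},\ldots,x_{t}$ over $R$, whose Betti polynomial is $(1+s)^{t}$. The pair
\begin{equation*}
\bigl(\Lambda\times R\times R,\ F^{\oplus c}\times K^{\oplus c}\times K^{\oplus 2c}\bigr)
\end{equation*}
dominates $(\Lambda,F^{\oplus c})$. Denote its two new vertices by $a$ and $b$, in this order.

Apply Lemma \ref{Lem:Euclid} with $(i,j)=(b,a)$ to change the Betti polynomial at $b$ into $(1+s)r$. This is possible since $2c\geq c+r_{0}$. At each vertex $i\neq b$, the Betti polynomial is divisible by $1+s$, and its coefficients of $s^{0}$ and $s^{t}$ are at least $c$. Hence Lemma \ref{Lem:Euclid}, with $j=b$ and $q=0$, changes these polynomials into zero one after another.

We obtain a pair $(\Lambda'',F'')$, and we may take $F''$ to be minimal. All its terms are sums of copies of $e_{b}\Lambda''$. Put $B=e_{b}\Lambda''e_{b}$ and $L=F''e_{b}$. Then $L\otimes_{B}e_{b}\Lambda''\cong F''$, so $(B,L)$ has the required properties.
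\end{proof}

\section{Local algebras of higher dimension}
\label{sec:higher}

Throughout this section, $d\geq t$ is an integer and $\tR=k[[x_{1},\ldots,x_{d}]]$. We regard $R$ as a subring of $\tR$.

\begin{Def}
Let $\Lambda$ be an elementary algebra that is finite over $\tR$. A \emph{model} of $\Lambda$ is a homomorphism $\Lambda\to\Omega$ of $\tR$-algebras such that $\Omega$ is an $R$-order, the elements $x_{t+1},\ldots,x_{d}$ act nilpotently on $\Omega$, and the homomorphism induces an isomorphism $\Lambda/J(\Lambda)\cong\Omega/J(\Omega)$.
\end{Def}

\begin{Thm}\label{Thm:criterion}
Let $\Lambda$ be an elementary algebra that is finite over $\tR$, of dimension $d$ and depth at least $t$. Assume that $\Lambda$ has a model and a balanced $t$-complex $F$. Then, for every positive polynomial $r$, there exist
\begin{itemize}
\item a local noetherian $k$-algebra $A$ of depth $t$ and dimension $d$, with $A/J(A)=k$, which is finite over a central subring $\tR^{[n]}$, and
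\item an $A$-module of finite length whose minimal free resolution has Betti polynomial $(1+s)r$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $\Lambda\to\Omega$ be a model. Then $F\otimes_{\Lambda}\Omega$ is a $t$-complex with the same Betti polynomials as $F$. By Theorem \ref{Thm:localorder}, there are a local order $B$, a minimal free $t$-complex $L$ over $B$, and a $B$-$\Omega$-bimodule $P$ such that
\begin{equation*}
L\otimes_{B}P\simeq F^{\oplus c}\otimes_{\Lambda}\Omega.
\end{equation*}
The ranks $b_{l}$ of $L$ are the coefficients of $(1+s)r$. The $\Omega$-module $P$ is finitely generated and projective. It is a generator, because $F$ is balanced.

Choose $n$ such that $B$ is an order over $R'=R^{[n]}$, the bimodule $P$ is central over $R'$, and $x_{l}^{n}\Omega=0$ for $l>t$. Put $\tR'=\tR^{[n]}$. We let $\tR'$ act on $R'$-modules through the surjection $\tR'\to R'$ that kills $x_{l}^{n}$ for $l>t$. On $\Omega$, this agrees with the given action.

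\emph{Step 1: two complexes that agree over a common ring.} Choose a projective $\Lambda$-module $\widetilde{P}$ with $\widetilde{P}\otimes_{\Lambda}\Omega\cong P$, and put
\begin{equation*}
\Gamma=\End_{\Lambda}(\widetilde{P}),\qquad C=\End_{\Omega}(P).
\end{equation*}
Then $\Gamma$ has dimension $d$ and depth at least $t$, and $C$ is an $R'$-order. We have $\tR'$-algebra maps $\Gamma\to C\leftarrow B$, and the first one induces an isomorphism modulo radicals. We suppress these maps from the notation.

By Remark \ref{rem:basic} (1), the complex $L\otimes_{B}P$ is isomorphic to $G\otimes_{\Lambda}\Omega$ for some $t$-complex $G$ over $\Lambda$. Comparing tops gives $G_{l}\cong\widetilde{P}^{\oplus b_{l}}$. Thus $\Hom_{\Lambda}(\widetilde{P},G)$ is a free $t$-complex over $\Gamma$ with ranks $b_{l}$. Write $\delta^{\Gamma}_{l}$ and $\delta^{B}_{l}$ for the matrices of the differentials of this complex and of $L$. There are matrices $g_{l}\in\mathrm{GL}_{b_{l}}(C)$ such that
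\begin{equation*}
\delta^{\Gamma}_{l}g_{l}=g_{l-1}\delta^{B}_{l}\quad\text{over }C.
\end{equation*}
Since $\Gamma/J(\Gamma)\cong C/J(C)$, we may change bases over $\Gamma$ so that $g_{l}\equiv 1$ modulo $J(C)$.

\emph{Step 2: the algebra.} Choose a finitely generated free $C\otimes_{R'}B^{\op}$-module $N$ and a surjective $C$-$B$-bimodule map $\partial\colon N\to J(C)$. Let $\mcT=\Gamma\oplus B\oplus N$ be the triangular matrix ring, with multiplication
\begin{equation*}
(\gamma,b,v)(\gamma',b',v')=(\gamma\gamma',\,bb',\,\gamma v'+vb').
\end{equation*}
Put
\begin{equation*}
A=\{(\gamma,b,v)\in\mcT\mid\gamma-b=\partial v\text{ in }C\}.
\end{equation*}
The identity $\gamma\gamma'-bb'=\gamma(\gamma'-b')+(\gamma-b)b'$ shows that $A$ is an $\tR'$-subalgebra of $\mcT$. The map $(\gamma,b,v)\mapsto\gamma-b-\partial v$ gives an exact sequence of left $A$-modules
\begin{equation}\label{eq:A}
0\to A\to\mcT\to C\to 0,
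\end{equation}
where $A$ acts on $C$ through $\Gamma$. It is exact on the right because $\partial N=J(C)$ and $\Gamma\to C/J(C)$ is surjective.

The modules $B$, $N$, and $C$ are free over $R'$, so they have depth and dimension $t$. Hence \eqref{eq:A} gives $\depth A\geq t$ and $\dim A=d$. In particular, $A$ contains the domain $\tR'$ as a central subring.

Let $(\gamma,b,v)\in A$ with $b\notin J(B)$. Then $b$ is invertible. Since $\gamma\equiv b$ modulo $J(C)$, the element $\gamma$ is invertible in $\Gamma$. The inverse $(\gamma^{-1},b^{-1},-\gamma^{-1}vb^{-1})$ belongs to $A$. Therefore $A$ is local, and $J(A)$ is the kernel of the composite $A\to B\to k$.

\emph{Step 3: the resolution.} Write $g_{l}=1+\partial\psi_{l}$ with matrices $\psi_{l}$ over $N$, and put
\begin{equation*}
h_{l}=\psi_{l-1}\delta^{B}_{l}-\delta^{\Gamma}_{l}\psi_{l}.
\end{equation*}
Then $\partial h_{l}=\delta^{\Gamma}_{l}-\delta^{B}_{l}$ and $\delta^{\Gamma}_{l-1}h_{l}+h_{l-1}\delta^{B}_{l}=0$. So the matrices $(\delta^{\Gamma}_{l},\delta^{B}_{l},h_{l})$ have entries in $A$ and define a complex $E$ of free $A$-modules with ranks $b_{l}$. It is minimal because $L$ is minimal.

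As a left $A$-module, $\mcT$ has a filtration with factors $N$, $\Gamma$, and $B$. The action of $A$ on each of these, and on $C$, factors through $\Gamma$ or through $B$. The complexes $E\otimes_{A}\Gamma$ and $E\otimes_{A}B$ are $t$-complexes. By Remark \ref{rem:basic} (\ref{item:finitelength}) and \eqref{eq:A}, the homology of $E$ has finite length. By Remark \ref{rem:basic} (\ref{item:acyclic}), $E$ is a minimal free resolution of the nonzero module $H_{0}(E)$ of finite length. The depth lemma now gives $\depth A\leq t$.
\end{proof}

\section{Application to Bass's question}
\label{sec:application}

In this section, we construct algebras to which Theorem \ref{Thm:criterion} applies. Let $e\geq 2$ and $D=k[[u_{1},\ldots,u_{e}]]$, with maximal ideal $\mathfrak{n}$ and punctured spectrum $U$. We use the endomorphism ring of the syzygies of $k$, which is familiar from the theory of noncommutative resolutions; see the example of Buchweitz and Pham discussed in \cite{DFI}.

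\begin{Lem}\label{Lem:syzygy}
There is an elementary algebra $\Lambda_{0}$, finite over $D$, with the following properties.
\begin{enumerate}
\item As a $D$-module, $\Lambda_{0}$ has dimension $e$ and depth at least two, and it is locally free on $U$.
\item There is a minimal $2$-complex $F^{0}$ over $\Lambda_{0}$ in which every indecomposable projective module occurs both in degree $0$ and in degree $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $K$ be the Koszul resolution of $k$ over $D$, and let $Z_{i}$ be the image of $K_{i}\to K_{i-1}$. Thus $Z_{1}=\mathfrak{n}$ and $Z_{e}\cong D$. For $2\leq i\leq e-1$, the module $Z_{i}$ is reflexive and locally free on $U$. Its only nonzero local cohomology in degrees less than $e$ is $H^{i}_{\mathfrak{n}}(Z_{i})=k$.

Such a module $Z_{i}$ has no nonzero free summand. Indeed, $\Ext^{1}_{D}(Z_{i-1},D)=\Ext^{i}_{D}(k,D)=0$, so a surjection $Z_{i}\to D$ would extend to $K_{i-1}$, contrary to $Z_{i}\subset K_{i-1}\mathfrak{n}$. In any decomposition of $Z_{i}$ into two summands, one of them has no local cohomology in degrees less than $e$ and is therefore free. Hence $Z_{i}$ is indecomposable. Its local endomorphism ring acts on $H^{i}_{\mathfrak{n}}(Z_{i})=k$ and so has residue field $k$. The modules $D,Z_{2},\ldots,Z_{e-1}$ are pairwise nonisomorphic, as their local cohomology shows.

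Put $V=D\oplus Z_{2}\oplus\cdots\oplus Z_{e-1}$ and $\Lambda_{0}=\End_{D}(V)$. Then $\Lambda_{0}$ is elementary and reflexive, and it satisfies (1). The direct sum of the complexes
\begin{equation*}
Z_{2}\to K_{1}\to D\qquad\text{and}\qquad Z_{i+1}\to K_{i}\to Z_{i}\quad(2\leq i\leq e-1)
\end{equation*}
has the form $V\to D^{\oplus m}\to V$. It is split exact locally on $U$, and no component of its maps between indecomposable summands is an isomorphism. Applying $\Hom_{D}(V,-)$ gives $F^{0}$.
\end{proof}

The next argument is of the type used in Grothendieck's local Lefschetz theorems \cite{SGA2}.

\begin{Lem}\label{Lem:model}
Let $\Lambda$ be a finite $D$-algebra that has depth at least two and is locally free on $U$. Then there is a ring homomorphism $\Lambda\to\Omega$ with the following properties: it maps the center into the center, it induces an isomorphism modulo radicals, $\Omega$ is free of finite rank over $k[[u_{1},u_{2}]]$, and $u_{3},\ldots,u_{e}$ act nilpotently on $\Omega$.
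\end{Lem}

\begin{proof}
We use induction on $e$. For $e=2$, take $\Omega=\Lambda$. Let $e\geq 3$ and $u=u_{e}$. Let $\Lambda_{n}$ be the ring of sections over $U$ of the sheaf associated with $\Lambda/u^{n}\Lambda$. By local duality, $H=H^{2}_{\mathfrak{n}}(\Lambda)$ has finite length. Since $\Lambda$ is the module of sections of its own sheaf over $U$, there are exact sequences
\begin{equation*}
0\to\Lambda/u^{n}\Lambda\to\Lambda_{n}\to\{h\in H\mid u^{n}h=0\}\to 0.
\end{equation*}
The restriction map $\Lambda_{n}\to\Lambda_{1}$ induces multiplication by $u^{n-1}$ on the right-hand terms.

Choose $n$ with $u^{n-1}H=0$. Then $\Lambda_{n}\to\Lambda_{1}$ has image $\Lambda/u\Lambda$. Its kernel is nilpotent, since its sections are locally divisible by $u$. Hence $\Lambda\to\Lambda_{n}$ induces an isomorphism modulo radicals. It maps the center into the center, and it kills $u^{n}$.

The ring $\Lambda_{n}$ is finite over $k[[u_{1},\ldots,u_{e-1}]]$ and is locally free on the punctured spectrum of this ring. It has depth at least two, because it is the module of sections of a sheaf on the punctured spectrum. Now apply the induction hypothesis to $\Lambda_{n}$.
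\end{proof}

\begin{Thm}\label{Thm:existence}
Let $k$ be any field. Assume that $d=t\geq 1$ or $d>t\geq 3$, and let $r$ be a positive polynomial. Then there are a local noetherian $k$-algebra $A$ of depth $t$ and dimension $d$, and an $A$-module of finite length whose minimal free resolution has Betti polynomial $(1+s)r$. The algebra $A$ has residue field $k$ and is finite over a central power series ring.
\end{Thm}

\begin{proof}
If $d=t$, apply Theorem \ref{Thm:criterion} to $\Lambda=\Omega=R$ and the Koszul complex.

Let $d>t\geq 3$ and $e=d-t+2$. Take $\Lambda_{0}$ and $F^{0}$ from Lemma \ref{Lem:syzygy}, and take $\Lambda_{0}\to\Omega_{0}$ from Lemma \ref{Lem:model}. Put
\begin{equation*}
\Lambda=\Lambda_{0}[[z_{1},\ldots,z_{t-2}]],\qquad\Omega=\Omega_{0}[[z_{1},\ldots,z_{t-2}]].
\end{equation*}
Rename the variables $u_{1},u_{2},z_{1},\ldots,z_{t-2},u_{3},\ldots,u_{e}$ as $x_{1},\ldots,x_{d}$. Then $\Lambda$ is elementary, of dimension $d$ and depth at least $t$, and $\Lambda\to\Omega$ is a model.

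Let $F$ be the tensor product of $F^{0}\otimes_{\Lambda_{0}}\Lambda$ with the Koszul complex of $z_{1},\ldots,z_{t-2}$. It is a minimal $t$-complex with
\begin{equation*}
\beta_{i}(F)=(1+s)^{t-2}\beta_{i}(F^{0}).
\end{equation*}
These polynomials vanish at $s=-1$ because $t\geq 3$. Their coefficients of $s^{0}$ and $s^{t}$ are nonzero by Lemma \ref{Lem:syzygy} (2). Thus $F$ is balanced, and Theorem \ref{Thm:criterion} applies.
\end{proof}

Taking $r=1+s+\cdots+s^{t-1}$ gives the following.

\begin{Cor}\label{Cor:free}
For all $d\geq t\geq 3$, there are a local noetherian algebra of dimension $d$ and a module of finite length whose minimal free resolution has length $t$ and ranks $1,2,2,\ldots,2,1$.
\end{Cor}

We can now prove the two theorems of the introduction.

\begin{Thm}\label{Thm:Bassnumbers}
Let $t\geq 1$, $d$, and $\mu_{0},\ldots,\mu_{t}$ be integers, and put $r_{l}=\sum_{j\leq l}(-1)^{l-j}\mu_{j}$. There are a local noetherian algebra of dimension $d$ and a module $M$ of finite length and injective dimension $t$ with $\mu_{l}(\alpha,M)=\mu_{l}$ for $0\leq l\leq t$ if and only if
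\begin{equation*}
r_{0},\ldots,r_{t-1}>0,\qquad r_{t}=0,\qquad\text{and either }d=t\text{ or }d>t\geq 3.
\end{equation*}
\end{Thm}

\begin{proof}
The conditions are necessary by Proposition \ref{Prop:necessary} and Theorem \ref{Thm:positive}.

Conversely, the conditions say that $r=\sum_{l<t}r_{l}s^{l}$ is positive and that $(1+s)r=\sum_{l}\mu_{l}s^{l}$. Take $A$ and a minimal free resolution $E$ as in Theorem \ref{Thm:existence}. The Matlis dual of $E$ over the central power series ring is a minimal injective resolution of the $A^{\op}$-module $M=H_{0}(E)^{\vee}$, which has finite length. Its $l$-th term is the direct sum of $\mu_{l}$ copies of $A^{\vee}$, the injective hull of the simple $A^{\op}$-module. Hence $A^{\op}$ and $M$ have the required properties.
\end{proof}

\begin{Thm}\label{Thm:main}
Let $t$ and $d$ be nonnegative integers. There is a local noetherian algebra of depth $t$ and dimension $d$ with a nonzero finitely generated module of finite injective dimension if and only if $d=t$ or $d>t\geq 3$.
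\end{Thm}

\begin{proof}
We always have $t\leq d$, so the condition is necessary by Theorem \ref{Thm:positive}. If $d=t$, take a regular local ring. If $d>t\geq 3$, apply Theorem \ref{Thm:Bassnumbers} to the sequence $1,2,\ldots,2,1$. The resulting algebra has depth $t$ by Proposition \ref{Prop:necessary}.
\end{proof}

\begin{ex}
We follow the construction in the smallest case, $t=3$ and $d=4$, with $r=1+s+s^{2}$. Here $D=k[[u_{1},u_{2},u_{3}]]$ and $\Lambda=\End_{D}(D\oplus Z_{2})[[z]]$. After division by $1+s$, the Betti polynomials of $F$ at the vertices $D$ and $Z_{2}$ are
\begin{equation*}
1+6s+s^{2}\qquad\text{and}\qquad 1+s^{2}.
\end{equation*}
The auxiliary vertices $a$ and $b$ in Theorem \ref{Thm:localorder} carry $1+2s+s^{2}$ and $2+4s+2s^{2}$. Two gluings change the polynomial at $b$ into $r$. Then two gluings remove the vertex $a$, six remove $D$, and three remove $Z_{2}$, the last by way of
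\begin{equation*}
1+s^{2}\ \longmapsto\ 1+s+2s^{2}\ \longmapsto\ 1+s+s^{2}\ \longmapsto\ 0.
\end{equation*}
The result is a local algebra $A$ of depth three and dimension four with an exact sequence
\begin{equation*}
0\to A\to A^{\oplus 2}\to A^{\oplus 2}\to A\to X\to 0,
\end{equation*}
where $X$ is a nonzero module of finite length. The Bass numbers of $X^{\vee}$ are $1,2,2,1,0,0,\ldots$.
\end{ex}

\begin{rem}
The algebras constructed for $d>t$ contain a nonzero ideal of dimension $t$, namely the kernel of $A\to\Gamma$ in the proof of Theorem \ref{Thm:criterion}. In particular, they are not prime rings. We do not know whether Main Theorem \ref{MThm:main} remains true if the algebra is required to be prime.
\end{rem}

\end{document}
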